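\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{a4wide}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\Orth}[1]{\mathsf{O}(#1)}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ls}{\mathfrak{s}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Stiefel manifolds of two-frames]{Totally geodesic submanifolds of Stiefel manifolds\\ of two-frames: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Gorodski, Kollross and Rodr\'iguez-V\'azquez, of the maximal totally geodesic submanifolds of the real Stiefel manifolds of orthonormal two-frames. It rests on one matrix formula for the curvature and on elementary linear algebra.
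\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A submanifold of a Riemannian manifold is \emph{totally geodesic} when its second fundamental form vanishes. Its tangent spaces are then invariant under the ambient curvature tensor. In a symmetric space every invariant subspace arises in this way, so classification is an algebraic problem; for the complex quadric it was treated by Chen and Nagano~\cite{CN} and completed by Klein~\cite{Kl}.

In other homogeneous spaces curvature invariance is in general not sufficient. Tojo~\cite{To} found a criterion that replaces it in naturally reductive spaces. Classifications are now known, for instance, for the Hopf-Berger spheres~\cite{OR} and the homogeneous nearly K\"ahler $6$-manifolds~\cite{LR}. Murphy~\cite{Mu} studied Sasakian circle bundles over Hermitian symmetric spaces, under hypotheses on the position of the submanifold relative to the contact structure.

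This note concerns the Stiefel manifold $M=V_2(\R^{n+2})=\SO{n+2}/\SO n$ of orthonormal pairs in $\R^{n+2}$, a circle bundle over the complex quadric. It carries the normal homogeneous metric defined by
\begin{equation}\label{eq:metric}
\langle A,B\rangle=-\tfrac12\tr(AB),\qquad A,B\in\mathfrak{so}_{n+2}.
\end{equation}
Totally geodesic submanifolds will be connected and complete, and may have self-intersections. One is \emph{maximal} if it is proper and lies in no larger proper one. We give a new proof of the following result of Gorodski, Kollross and Rodr\'iguez-V\'azquez~\cite[Theorem~1.1]{GKR}.

\begin{thm}\label{tg}
Let $n\geq2$ and give $M=V_2(\R^{n+2})$ the metric~\eqref{eq:metric}. Up to congruence, the maximal totally geodesic submanifolds of $M$ of dimension at least two are exactly:
\begin{enumerate}
\item the Stiefel manifold $V_2(\R^{n+1})$;
\item the Riemannian products $S^p(1)\times S^q(1)$, where $p+q=n$;
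\item for even $n$, the complex Hopf-Berger sphere $S^{n+1}_{\C,\frac12}(\sqrt2)$.
\end{enumerate}
Each of them is reflective, and hence closed.
\end{thm}

Here $S^{n+1}_{\C,\tau}(r)$ is the sphere with metric $r^2g_\tau$, where $g_\tau$ is the unit round metric multiplied by $\tau$ along the Hopf circles. If $pq=0$, item~(ii) means one component $S^n(1)$. The assumption on the dimension is made in the proof in~\cite[Subsection~3.1]{GKR}. It is automatic for $n\geq3$ and necessary for $n=2$, see Remark~\ref{rmk:geod}.

The argument in~\cite{GKR} diagonalizes Jacobi operators by means of restricted roots, uses Tojo's criterion to find a singular tangent vector, and then builds up the tangent space separately for each type of singular vector. Velloso Ferreira~\cite{VF} has extended that method to complex flag manifolds.

The proof below needs none of these steps. We place $M$ in $\C^{n+2}$ and subtract from its curvature tensor that of a space of constant curvature $1/4$. What remains annihilates the unit vertical field $\xi$, and on horizontal vectors it is one quarter of
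\[
N+2\bar N+\tr N,\qquad\text{where } N=XY^*-YX^*.
\]
Along a totally geodesic submanifold, $\xi$ is everywhere tangent, everywhere normal, or somewhere neither. In each case a few lines of computation with this matrix produce an involution that fixes the submanifold. Beyond the basic properties of totally geodesic submanifolds, we quote only the textbook formulas for the connection and curvature of a normal homogeneous space.

Several ingredients are classical. The three families of examples are those of~\cite{GKR}. After rescaling, $M$ is Sasakian, and~\eqref{eq:nabla} and~\eqref{eq:null} below are the usual Sasakian identities~\cite{Bl}. The first step in Subsection~\ref{normal} is the known fact that a submanifold normal to $\xi$ is anti-invariant~\cite{YK}. Expressing the curvature of the quadric through complex conjugation goes back to Smyth~\cite{Sm}, and the alternative in Subsection~\ref{tangent} parallels the two kinds of complex Lie triple systems of the quadric in~\cite{CN,Kl}. The results of~\cite{GKR} on isometric actions are not discussed here.

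%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The reductive decomposition}

Vectors are columns, $X^t$ is the transpose, and $X^*=\bar X^t$. We identify an orthonormal pair $(u,v)$ with $z=u+iv$, so that
\[
M=\{z\in\C^{n+2}\colon z^tz=0,\ z^*z=2\}.
\]
Then $T_zM=\R\xi_z\oplus\Hor_z$, where
\[
\xi_z=iz,\qquad \Hor_z=\{X\in\C^{n+2}\colon z^tX=z^*X=0\}.
\]
The \emph{horizontal space} $\Hor_z$ is the complexification of $\{u,v\}^\perp\subset\R^{n+2}$.

At $o=e_1+ie_2$ the isotropy algebra is $\Lh=\mathfrak{so}_n$. Its orthogonal complement $\Lm$ in $\mathfrak{so}_{n+2}$ is identified with $T_oM=\R\xi\oplus\C^n$ by $A\mapsto Ao$, that is,
\[
\begin{pmatrix}0&a&-x^t\\-a&0&-y^t\\x&y&0\end{pmatrix}\longmapsto a\xi+(x+iy),\qquad a\in\R,\ x,y\in\R^n.
\]
Thus, at $o$ and hence at every point, $\xi$ is a unit vector orthogonal to $\Hor$, and for horizontal $X$, $Y$ we have
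\begin{equation}\label{eq:herm}
X^*Y=\langle X,Y\rangle+i\langle iX,Y\rangle.
\end{equation}
In terms of $u$ and $v$, the metric is
\begin{equation}\label{eq:ds}
|du|^2+|dv|^2-(v^tdu)^2.
\end{equation}
The group $\Orth{n+2}$, complex conjugation, and multiplication by unit complex numbers all act on $M$ by isometries preserving $\Hor$.

For horizontal $X$, $Y$ we consider the skew-Hermitian matrix
\[
N=XY^*-YX^*,\qquad\text{whose trace is}\quad \tr N=-2i\langle iX,Y\rangle.
\]
Multiplying block matrices gives, for $X,Y\in\Hor_o$ and $Q\in\Lh$,
\begin{equation}\label{eq:brackets}
\begin{gathered}
{[X,Y]_{\Lm}}=-\langle iX,Y\rangle\xi,\qquad [X,Y]_{\Lh}=-\tfrac12(N+\bar N),\\
[X,\xi]=iX,\qquad [Q,X]=QX,\qquad [Q,\xi]=0.
\end{gathered}
\end{equation}

\subsection{Reflective submanifolds}\label{refl}

The components of the fixed point set of an involutive isometry are called \emph{reflective}; they are closed and totally geodesic. For a subspace $E\subset\R^{n+2}$, let $\rho_E$ be the orthogonal map equal to $1$ on $E$ and to $-1$ on $E^\perp$. Each of the following real-linear involutions $\sigma$ of $\C^{n+2}$ restricts to an isometry of $M$. We denote its fixed subspace by $F$, and read off the metric of $M\cap F$ from~\eqref{eq:ds}.

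\begin{enumerate}
\item Let $P\subset\R^{n+2}$ be a hyperplane and $\sigma(z)=\rho_Pz$. Then $F=P+iP$, and $M\cap F=V_2(P)$ has dimension $2n-1$.
\item Let $\dim E=p+1$ and $\dim E^\perp=q+1$, with $p,q\geq0$, and let $\sigma(z)=\rho_E\bar z$. Then $F=E+iE^\perp$. Here $v^tdu=0$, so $M\cap F=S^p(1)\times S^q(1)$ is horizontal, of dimension $n$.
\item Let $I$ be an orthogonal complex structure on $\R^{n+2}$, so that $n$ is even, and let $\sigma(z)=iIz$. Then $F=\{u+iIu\colon u\in\R^{n+2}\}$ is the $(-i)$-eigenspace of $I$. The metric of $M\cap F$ is $2|du|^2-((Iu)^tdu)^2=2g_{1/2}$, so $M\cap F=S^{n+1}_{\C,\frac12}(\sqrt2)$.
\end{enumerate}
We call these subspaces $F$ \emph{standard}, of type (i), (ii) or (iii). The group $\Orth{n+2}$ is transitive on those of each type, with $p$ fixed in type~(ii). It also exchanges the two components of $M\cap F$ when $pq=0$; in all other cases $M\cap F$ is connected.

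\subsection{The curvature}

Put $D_AB=\frac12[A,B]_{\Lm}$ for $A,B\in\Lm$. On a normal homogeneous space an invariant vector field $\xi$ satisfies $\nabla_A\xi=D_A\xi$ at $o$, and the curvature tensor $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ is given there by
\begin{equation}\label{eq:nomizu}
R(A,B)C=D_AD_BC-D_BD_AC-D_{[A,B]_{\Lm}}C-[[A,B]_{\Lh},C],
\end{equation}
see~\cite[Ch.~X, \S\S2--3]{KN}. Define
\[
K(A,B)C=4R(A,B)C-\langle B,C\rangle A+\langle A,C\rangle B.
\]
This tensor has the algebraic symmetries of a curvature tensor.

\begin{lem}\label{curv}
At every point of $M$, for tangent vectors $A$, $B$ and horizontal vectors $X$, $Y$, $Z$,
\begin{align}
\nabla_X\xi&=\tfrac12 iX,\label{eq:nabla}\\
K(A,B)\xi&=0,\label{eq:null}\\
K(X,Y)Z&=NZ+2\bar NZ+(\tr N)Z.\label{eq:K}
\end{align}
\end{lem}

\begin{proof}
By $\SO{n+2}$-equivariance we may work at $o$. From~\eqref{eq:brackets},
\[
D_X\xi=\tfrac12iX=-D_\xi X,\qquad D_XY=-\tfrac12\langle iX,Y\rangle\xi,\qquad D_\xi\xi=0.
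\]
This gives~\eqref{eq:nabla}. Substituting in~\eqref{eq:nomizu}, we find
\begin{align*}
4R(X,Y)\xi&=-\langle iX,iY\rangle\xi+\langle iY,iX\rangle\xi=0,\\
4R(X,\xi)\xi&=-X+2X=X,\\
4R(X,Y)Z&=-\langle iY,Z\rangle iX+\langle iX,Z\rangle iY-2\langle iX,Y\rangle iZ+2(N+\bar N)Z.
\end{align*}
The first two lines prove~\eqref{eq:null}. The third proves~\eqref{eq:K}, because $\tr N=-2i\langle iX,Y\rangle$ and, by~\eqref{eq:herm},
\[
NZ=\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle iY,Z\rangle iX-\langle iX,Z\rangle iY.\qedhere
\]
\end{proof}

By~\eqref{eq:null} and the symmetries, $K$ takes horizontal values and depends only on the horizontal parts of its arguments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification of totally geodesic submanifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{tg} will follow from the next statement.

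\begin{prop}\label{main}
Let $n\geq2$ and let $\Sigma\subset M$ be totally geodesic, with $2\leq\dim\Sigma<\dim M$. Then $\lambda\Sigma$ lies in a standard subspace for some unit complex number $\lambda$.
\end{prop}

For $z\in\Sigma$ we write
\[
\Ls=T_z\Sigma,\qquad W=\Ls\cap\Hor_z,\qquad U=\R z+\Ls\subset\C^{n+2}.
\]
Since $\Ls$ is invariant under $R$, we have
\begin{equation}\label{eq:inv}
K(\Ls,\Ls)\Ls\subset W.
\end{equation}
To prove that $\Sigma$ lies in a standard subspace $F$, it is enough to show that $U\subset F$ at one point. Indeed, the corresponding isometry $\sigma$ then fixes $z$ and $\Ls$ pointwise, and hence every point of $\Sigma=\exp_z(\Ls)$.

The length of the component of $\xi$ tangent to $\Sigma$ is a continuous function from $\Sigma$ to $[0,1]$. As $\Sigma$ is connected, this function is identically $1$, is identically $0$, or takes a value in $(0,1)$. We prove Proposition~\ref{main} in these three cases in turn.

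\subsection{The case where \texorpdfstring{$\xi$}{xi} is everywhere tangent}\label{tangent}

Fix $z\in\Sigma$. For $X\in W$ the vector $\nabla_X\xi=\frac12iX$ is tangent to $\Sigma$. Hence $W$ is a complex subspace, $U=\C z+W$, and $W\neq\Hor_z$ because $\Sigma$ is proper.

Take $X,Z\in W$ and $Y=iX$, so that $N=-2iXX^*$. Both $NZ$ and $(\tr N)Z$ lie in $W$. By~\eqref{eq:K} and~\eqref{eq:inv}, so does
\[
\bar NZ=2i(X^tZ)\bar X.
\]
If some $Z\in W$ has $X^tZ\neq0$ for some $X\in W$, then the vectors $X$ with this property span $W$, and their conjugates lie in $W$. Therefore \emph{either $\overline W=W$, or $X^tZ=0$ for all $X,Z\in W$.}

If $U+\overline U\neq\C^{n+2}$, then this conjugation-invariant subspace lies in the complexification of a real hyperplane, a standard subspace of type~(i). Otherwise $\overline W\neq W$, so the form $X^tZ$ vanishes on $W$ and hence on $U$. This says that $\C^{n+2}=U\oplus\overline U$ is an orthogonal decomposition for the Hermitian product. The map $I$ equal to $-i$ on $U$ and to $i$ on $\overline U$ is then unitary, commutes with conjugation, and has square $-1$. Thus it is an orthogonal complex structure on $\R^{n+2}$, and $U$ is standard of type~(iii).

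\subsection{The case where \texorpdfstring{$\xi$}{xi} is everywhere normal}\label{normal}

Fix $z\in\Sigma$, so that $\Ls=W$. Differentiating $\langle\xi,Y\rangle=0$ for vector fields $Y$ tangent to $\Sigma$, and using~\eqref{eq:nabla}, we get $\langle iX,Y\rangle=0$ for $X,Y\in W$. In other words, $X^*Y$ is real on $W$.

For $X,Y\in W$ it follows that $\tr N=0$ and $NY\in W$. By~\eqref{eq:K} and~\eqref{eq:inv}, $\bar NY\in W$, and so
\[
X^*\bar NY=\overline{(X^tX)}\,(Y^tY)-|X^tY|^2
\]
is real. Hence all the numbers $X^tX$, $X\in W$, lie on one real line through $0\in\C$. Replacing $\Sigma$ by $\lambda\Sigma$ multiplies them by $\lambda^2$, so we may assume that they are real.

By polarization, $X^tY$ is now real on $W$. Since $z^tz=0$, $z^*z=2$ and $W\subset\Hor_z$, both $X^tY$ and $X^*Y$ are real on $U=\R z+W$. Consequently
\[
(\re X)^t(\im Y)=\tfrac12\im(X^tY+X^*Y)=0\qquad\text{for all }X,Y\in U.
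\]
Thus $U\subset E+iE^\perp$, where $E=\{\re X\colon X\in U\}$. As $\re z\in E$ and $\im z\in E^\perp$ are non-zero, this subspace is standard of type~(ii).

\subsection{The case where \texorpdfstring{$\xi$}{xi} is somewhere oblique}\label{oblique}

We first determine the horizontal planes on which $K$ vanishes.

\begin{lem}\label{flat}
Let $X,Y\in\Hor_z$ be orthonormal, with $K(X,Y)X=K(X,Y)Y=0$. Then $Y=\pm iX$ and $\bar X\in\C X$.
\end{lem}

\begin{proof}
Changing the sign of $Y$ if necessary, we have $X^*Y=ic$ with $c=\langle iX,Y\rangle\geq0$. The vectors $Z=X-iY$ and $Z'=X+iY$ satisfy
\[
2iN=ZZ^*-Z'Z'^*,\qquad Z^*Z'=0,\qquad Z^*Z=2+2c.
\]
So the Hermitian matrix $iN$ has exactly one positive eigenvalue, namely $1+c$, and its eigenspace is $\C Z$.

By~\eqref{eq:K}, $K(X,Y)$ is complex linear on $\Hor_z$, so it annihilates $Z$. Since $\tr(iN)=2c$, this gives $(1+3c)Z+2i\bar NZ=0$. Conjugating, we obtain
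\[
iN\bar Z=\tfrac12(1+3c)\bar Z.
\]
This eigenvalue is positive. Hence $\bar Z\in\C Z$ and $\frac12(1+3c)=1+c$. Then $c=1$, which means that $Y=iX$ and $Z=2X$.
\end{proof}

Let $z\in\Sigma$ be a point where $\xi$ is neither tangent nor normal, and let $T$ be the orthogonal projection of $\xi$ to $\Ls$. Then $T\neq0$, and the horizontal part $X$ of $T$ is non-zero because $\xi\notin\Ls$. The orthogonal complement of $T$ in $\Ls$ is $W$, and $W\neq0$ because $\dim\Sigma\geq2$.

By~\eqref{eq:inv}, $\langle K(A,B)C,T\rangle=0$ for all $A,B,C\in\Ls$. By the symmetries of $K$, the vector $K(T,C)A$ is then orthogonal to $\Ls$. It also belongs to $\Ls$, so it is zero. Take $C=Y\in W\setminus\{0\}$ and $A\in\{T,Y\}$. Since $K$ depends only on horizontal parts,
\[
K(X,Y)X=K(X,Y)Y=0,\qquad\text{and also}\quad\langle X,Y\rangle=\langle T,Y\rangle=0.
\]
Lemma~\ref{flat} shows that $W\subset\C X$ and that $\C X=\C e$ for a real vector $e$. Hence $U=\R z+\R T+W$ lies in the complex span of the three real vectors $\re z$, $\im z$, $e$. As $n+2>3$, it lies in a standard subspace of type~(i). This finishes the proof of Proposition~\ref{main}.

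\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{tg}]
By Proposition~\ref{main}, a maximal totally geodesic submanifold of dimension at least two is congruent to one contained in $M\cap F$, with $F$ standard. By maximality, the latter is a component of $M\cap F$. These components are the reflective submanifolds (i)--(iii) of Subsection~\ref{refl}.

Conversely, let $\Sigma$ be a component of $M\cap F$, with $F$ standard, and suppose that it is not maximal. By Proposition~\ref{main} it is strictly contained in a component of $M\cap\lambda F'$, with $F'$ standard and $|\lambda|=1$. Both are closed connected submanifolds, so the second has larger dimension. The dimensions in types (ii), (iii), (i) are
\[
n<n+1\leq 2n-1.
\]
Hence either $F$ has type~(ii) and $F'$ has type (i) or (iii), or $F$ has type~(iii) and $F'$ has type~(i). In both cases $F'=\lambda F'$ is a proper complex subspace of $\C^{n+2}$, and it contains $F$, which is the real span of $\Sigma$. In the first case this is impossible because $F+iF=\C^{n+2}$. In the second it is impossible because $F+\overline F=\C^{n+2}$ and $\overline{F'}=F'$.
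\end{proof}

\begin{rmk}\label{rmk:geod}
The real and imaginary parts of a point of $M$ and of a tangent vector at that point span at most four dimensions. For $n\geq3$, every geodesic therefore lies in a submanifold of type~(i) and is not maximal.

For $n=2$, consider the geodesic through $o$ with velocity $A=\xi+2e_3+ie_4$. The real and imaginary parts of $o$ and $A$ span $\R^4$, the vector $A$ is not horizontal, and $A^tA=3\neq0$. These three facts prevent it from lying in $\lambda F$ for $F$ of type (i), (ii) and (iii), respectively. By Proposition~\ref{main}, it lies in no proper totally geodesic submanifold of higher dimension. This is why geodesics are excluded from Theorem~\ref{tg}.
\end{rmk}

\begin{rmk}
In Subsection~\ref{oblique}, $\Sigma$ is a surface in a copy of $V_2(\R^3)$, which is $\R\mathrm P^3$ with constant curvature $1/4$. So $\Sigma$ is one of the real projective planes shown in~\cite{GKR} not to be extrinsically homogeneous. The example $\exp_o(\C e_3)$ is horizontal at $o$, although its tangent space there is complex. Thus the hypothesis of Subsection~\ref{normal} has to be imposed along $\Sigma$, and not just at one point.
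\end{rmk}

\end{document}
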